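\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\labelenumi}{(\alph{enumi})}

\newcommand{\fq}{\mathbb F_q}
\newcommand{\Fm}{\mathbb F_{q^m}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\Gr}{\mathrm{Gr}}
\DeclareMathOperator{\rk}{rk}

\title{Extremal generalized rank weights of long rank-metric codes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Bartoli, Marino and Neri asked how large the generalized rank weights of an $\Fm$-linear code of length $n>m$ can be. We show that the best possible $s$-th weight falls below the linear bound $sm(n-k)/n$ by a term quadratic in $s$. We determine this term up to absolute constants, for every $q$, all $s\le n/(2m)$ and all rates that are not extreme. For fixed $m$ we bound the whole weight hierarchy, and we prove that MRD codes reach the Gilbert--Varshamov bound at all indices simultaneously, up to a constant. For codes of length $tm$ given by $q$-polynomials of $q$-degree at most $m/(3k^3)$ we prove $d_t\le tm-t(k-t)+1$, which is sharp to within one for large $m$. Finally, a minimal code of length $2k$ must have $k>m^2/8$, and for $k\le m^2/16$ the shortest minimal codes have length $2k+\Theta(m)$.
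\end{abstract}

\section{Introduction}

\textbf{Overview.} Let $\cC$ be an $\Fm$-linear rank-metric code of length $n$ and dimension $k$, with generalized rank weights $d_1<\dots<d_k$. When $n\le m$, the maximum rank distance (MRD) codes have $d_s=n-k+s$ for every $s$, and no code does better. Long codes, those with $n>m$, behave differently. Bartoli, Marino and Neri \cite{BMN} found an $[8,4]_{q^4/q}$ MRD code with $d_2=5$, whereas direct sums of Gabidulin codes have $d_2=4$. They also proved that a code is minimal exactly when $d_2>m$. Their paper ends with three problems: to improve the bounds on generalized rank weights, to find MRD codes with higher weights, and to find short minimal codes.

Put $\mu=m(n-k)/n$. The bound that they asked to improve is due to Mart\'inez-Pe\~nas \cite{MP}:
\begin{equation}\label{eq:MP}
d_s\le\min\{n-k+s,\ sm,\ \mu+m(s-1)+1\}.
\end{equation}
The bound on evasive subspaces in \cite[Corollary 4.9]{BCMT}, translated as in \cite{MNT}, essentially gives $d_s\le s\mu+1$ as long as $s\mu<m$.

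Recent work suggests that this linear expression is the right answer. Giannoni and Neri \cite{GN} proved that MRD codes exist in all large admissible lengths. Giannoni \cite{Gia} reached $d_s=s\mu+1$ for a fixed index $s$ and large $n$, under a coprimality condition. He also showed that, for odd $m\ge3$ and $k\ge K_0(m)$, the shortest minimal codes have length $2k$. These results are probabilistic and need $n$ to be large in terms of both $m$ and $s$. Explicit constructions, such as the scattered sequences of \cite{BMNV} and the evasive subspaces of \cite{GWX}, belong to the opposite regime. There $m$ is large and the code is given by $q$-polynomials of low degree.

\medskip
\noindent\textbf{Our contribution.} We show that the linear expression is in general not the right answer, and we identify the correction. It is governed by
\[
\Delta=\mu(m-\mu)-m .
\]
This number vanishes for the code of \cite{BMN}. It is at least $m-4$ for every long MRD code with $3\le d_1\le m-1$.

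\begin{quote}
\textbf{Theorem \ref{thm:main}.} If $\Delta\ge2$ and $2\le s\le n/(2m)$, the largest $d_s$ of an $[n,k]_{q^m/q}$ code satisfies
\[
s\mu-\frac{2s^2\Delta}{n}-1<d_s\le s\mu-\Big\lfloor\frac{s^2}{4}\Big\rfloor\frac{\Delta}{n}+4 .
\]
\end{quote}

For fixed $m$ and fixed rate we treat all indices $1\le s\le k$. Theorem \ref{thm:upper} gives an upper curve that holds for every code. Theorem \ref{thm:MRD} gives MRD codes whose whole hierarchy lies above a lower curve, up to a constant. The quadratic terms of the two curves differ by a factor of two. The weights of these MRD codes exceed those of direct sums of short MRD codes by an amount linear in $n$.

The same method shows that the threshold $K_0(m)$ of \cite{Gia} must exceed $m^2/8$. For $k\le m^2/16$, the term linear in $m$ in the known upper bound $2k+m-3$ on the length of the shortest minimal code cannot be removed (Corollary \ref{cor:minimal}).

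For constructions of low degree we obtain an almost exact answer, by a different method.

\begin{quote}
\textbf{Theorem \ref{thm:low}.} Let $2\le t\le k-2$, $e\ge1$ and $m\ge3ek^3$. An $[tm,k]_{q^m/q}$ code given by $q$-polynomials in $t$ variables of $q$-degree at most $e$ has
\[
d_t\le tm-t(k-t)+1 .
\]
\end{quote}

The bound of \cite{BCMT} gives only $d_t\le tm-k+1$ here. The two agree exactly when $(t,k)=(2,4)$, the shape of the example in \cite{BMN}. A variant of the construction of Guruswami, Wang and Xing \cite{GWX} has $e=k-1$ and $d_t\ge tm-t(k-t)$. So for large $m$ no construction of low degree can improve on it by more than one.

We do not determine the exact optimum among all codes. The remaining gaps are stated in Section \ref{sec:concl}.

Several ideas are borrowed. Passing to residual codes goes back to Griesmer \cite{Gri}. The exponent in our first-moment estimate is an Euler form, as in Schofield's theory of general subrepresentations \cite{Sch}, and Jezernik and Reineke \cite{JR} made the analogous count for dimension expanders. Galois groups were applied to scattered polynomials in one variable in \cite{FM,BGZ}. Our use of them follows the uniform position principle for linear sections of a variety, and Abhyankar's practice of recognizing linear Galois groups by the theorem of Cameron and Kantor.

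\medskip
\noindent\textbf{Outline.} Section \ref{sec:prel} fixes notation and states the quoted results. Section \ref{sec:bounds} proves the bounds for arbitrary codes and for minimal codes. Section \ref{sec:MRD} concerns MRD codes, and Section \ref{sec:low} concerns $q$-systems of low degree. Section \ref{sec:concl} lists open problems.

\section{Preliminaries}\label{sec:prel}

Throughout, $q$ is any prime power, $L=\Fm$ and $Q=q^m$. For real $x$ we put $\Delta(x)=x(m-x)-m$, so that $\Delta=\Delta(\mu)$. If $\Delta(x)>0$, then $m\ge5$ and $1<x<m-1$.

\subsection{Rank-metric codes}

An $[n,k]_{q^m/q}$ \textbf{code} is a $k$-dimensional $L$-subspace $\cC\le L^n$. For an $\fq$-subspace $A\le\fq^n$, let $A_L$ be its $L$-span. The \textbf{generalized rank weights} are
\[
d_s(\cC)=\min\{\dim A\ :\ A\le\fq^n,\ \dim_L(\cC\cap A_L)\ge s\},\qquad 1\le s\le k .
\]
For $n\ge m$, the code is \textbf{MRD} if $d_1=\mu+1$. The \textbf{support} of a word $v$ is the smallest $A$ with $v\in A_L$. The code is \textbf{minimal} if two nonzero codewords with nested supports are always proportional.

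\begin{theorem}[{\cite[Theorem 3.4]{BMN}}]\label{thm:BMN}
A code of dimension $k\ge2$ is minimal if and only if $d_2\ge m+1$.
\end{theorem}

This is stated in \cite{BMN} for nondegenerate codes. Restricting a code to its support changes neither condition.

\begin{theorem}[\cite{GN}]\label{thm:GN}
Let $2\le d\le m-1$. For every $q$ and every sufficiently large $n$ with $m\mid n(d-1)$, there is an $L$-linear MRD code of length $n$ with $d_1=d$.
\end{theorem}

Given $n$ and $k$, define
\[
E(s,d)=d(n-d)-ms(n-k-d+s).
\]

\begin{lemma}\label{lem:moment}
Let $m\ge5$ and $1\le s\le d\le n$, and let $H\in L^{(n-k)\times n}$ be uniformly random. The probability that $\dim(\ker H\cap A_L)\ge s$ for some $A$ of dimension at most $d$ is less than $4q^{E(s,d)}$.
\end{lemma}

\begin{proof}
We may take $\dim A=d$. A fixed $s$-dimensional subspace of $A_L$ lies in $\ker H$ with probability $Q^{-s(n-k)}$. So the probability is at most $\binom nd_q\binom ds_QQ^{-s(n-k)}$. Now use $\binom ab_x\le x^{b(a-b)}\prod_{i\ge1}(1-x^{-i})^{-1}$. The product is below $3.5$ for $x\ge2$ and below $1.04$ for $x\ge32$.
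\end{proof}

\subsection{$q$-Systems}

An $[n,k]_{q^m/q}$ \textbf{system} is an $n$-dimensional $\fq$-subspace $U\le L^k$ that spans $L^k$ over $L$. Taking a basis of $U$ as the columns of a generator matrix gives a code, and by \cite{Rand} its weights are
\begin{equation}\label{eq:system}
d_s=n-\max\{\dim_{\fq}(U\cap W)\ :\ W\le L^k,\ \dim_LW=k-s\}.
\end{equation}
The system is \textbf{$(h,r)_q$-evasive} if every $h$-dimensional $L$-subspace meets it in dimension at most $r$, that is, if $d_{k-h}\ge n-r$.

Section \ref{sec:low} uses two further results.

\begin{theorem}[{\cite[Theorem I]{CK}}]\label{thm:CK}
Let $F$ be a finite field and $N\ge3$. A subgroup of $\mathrm{GL}(N,F)$ that is $2$-transitive on projective points either contains $\mathrm{SL}(N,F)$ or is $A_7$ inside $\mathrm{GL}(4,\mathbb F_2)$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 7.1]{CM}}]\label{thm:CM}
Let $Z$ be an absolutely irreducible affine variety over $L$, of dimension $\kappa>0$ and degree $\delta$. If $Q>2(\kappa+1)\delta^2$, then
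\[
\big|\,|Z(L)|-Q^\kappa\big|\le\delta^2Q^{\kappa-1/2}+5\delta^{13/3}Q^{\kappa-1}.
\]
\end{theorem}

\section{Bounds on generalized rank weights}\label{sec:bounds}

We first prove the linear bound for every index $s$, up to an additive constant. Applying it to residual codes, whose rate is higher, then produces the quadratic term.

\subsection{Residual matrices and the linear bound}

\begin{defin}
A matrix $G\in L^{k\times n}$, of any rank, \textbf{has type} $(s,d)$ if there are subspaces $M\le L^k$ and $A\le\fq^n$ with $\dim M\ge s$, $\dim A\le d$ and $MG\subseteq A_L$.
\end{defin}

A generator matrix of $\cC$ has type $(s,d)$ if and only if $d_s(\cC)\le d$. Suppose that $G$ has type $(s,d)$, with $d<n$ an integer. We may take $\dim M=s$ and $\dim A=d$. Then $G$ induces a map $L^k/M\to L^n/A_L$. Using a basis of $\fq^n/A$ in the target, we obtain a \textbf{residual matrix} $G'$ of size $(k-s)\times(n-d)$. If $G'$ has type $(s',d')$, then taking preimages shows that $G$ has type $(s+s',d+d')$.

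To find subcodes with small support, we map into $G$ a short code all of whose subcodes have large support.

\begin{lemma}\label{lem:test}
For each $\eta>0$ there is $g_0(\eta)$, with $g_0(1)=1$, such that the following holds. If $\Delta(\nu)\ge\eta$ and $g\ge g_0(\eta)$, there is an $[\lfloor g\nu\rfloor+1,g]_{q^m/q}$ code with $d_a>a\nu$ for $1\le a\le g$.
\end{lemma}

\begin{proof}
We may assume $\eta\le1$. Put $\ell=\lfloor g\nu\rfloor+1$, and apply Lemma \ref{lem:moment} with $(n,k)=(\ell,g)$ to the pairs $(a,b)$, where $1\le a\le g$ and $b=\lfloor a\nu\rfloor$. Write $x=\ell-g\nu>0$ and $u=a\nu-b\ge0$. Since $\nu>1$ and $m-\nu>1$,
\begin{align*}
E(a,b)&=-\Delta(\nu)a(g-a)-(m-\nu)a(x+u)-\nu u(g-a)-u(x+u)\\
&<-\eta\,a(g-a)-(ax+gu).
\end{align*}
The number $ax+gu=a\ell-gb$ is a positive integer, and it equals $g$ when $a=g$. Hence $E(a,b)<-\eta(g-1)-1$ for every $a$. So for large $g$ the $g$ events have total probability less than $1$. If $\eta=1$, integrality gives $E(a,b)\le-g-1$, and the total is less than $4g\,2^{-g-1}\le1$ for every $g$.

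Choose $H$ avoiding all these events. If $\dim\ker H>g$, then $\ker H$ meets $A_L$ in dimension at least $g$ for every hyperplane $A$. This is the event for $a=g$. Thus $\ker H$ has dimension $g$ and is the required code.
\end{proof}

\begin{prop}\label{prop:linear}
Let $G\in L^{k\times n}$ and $1\le s\le k$. Let $\nu\ge m(n-k)/n$ satisfy $\Delta(\nu)\ge\eta>0$. Then $G$ has type $(s,s\nu+c)$, where $c=2+m(g_0(\eta)-1)$. In particular, one can take $c=2$ if $\Delta(\nu)\ge1$.
\end{prop}

\begin{proof}
We may assume $n>s\nu+2$. For $1\le a\le s$ put
\[
w_a=\lfloor s\nu\rfloor+1-\lfloor a\nu\rfloor,\qquad\text{so that}\quad (s-a)\nu<w_a<n .
\]
Let $a\ge1$ be least such that $G$ has type $(s-a,w_a)$; this holds trivially for $a=s$. Every word has support of dimension at most $m$, so $G$ has type $(s,w_a+ma)$. This suffices if $a<g_0(\eta)$.

Assume $a\ge g_0(\eta)$, and let $G'$ be the residual matrix, of size $k'\times n'$ with $k'=k-s+a$ and $n'=n-w_a$. The hypothesis says that $mk\ge(m-\nu)n$. Also $(m-\nu)w_a\ge(m-\nu)\nu(s-a)\ge m(s-a)$. Subtracting gives $mk'\ge(m-\nu)n'$.

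Let $B\in L^{a\times\ell}$, with $\ell=\lfloor a\nu\rfloor+1$, generate the code of Lemma \ref{lem:test}. Consider the $\fq$-linear system
\[
XG'=BY,\qquad X\in L^{a\times k'},\quad Y\in\fq^{\ell\times n'} .
\]
The number of unknowns minus the number of equations is
\[
mak'+\ell n'-man'\ge(\ell-a\nu)n'>0 .
\]
Take a nonzero solution, and put $a'=a-\rk X$ and $b=\ell-\rk Y$. The row spaces of $X$ and $Y$ show that $G'$ has type $(a-a',\ell-b)$. Hence $G$ has type $(s-a',w_a+\ell-b)$.

Suppose $a'\ge1$. If $vX=0$, then $(vB)Y=0$. So an $a'$-dimensional subcode of the row space of $B$ is supported in the left kernel of $Y$, and therefore $b\ge\lfloor a'\nu\rfloor+1$. If $a'=a$, this gives $b=\ell$, so both $X$ and $Y$ are zero, which is excluded. If $a'<a$, then $w_a+\ell-b\le w_{a'}$, against the choice of $a$. Hence $a'=0$, and $G$ has type $(s,w_a+\ell)=(s,\lfloor s\nu\rfloor+2)$.
\end{proof}

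\subsection{The quadratic term}

\begin{theorem}\label{thm:main}
Suppose $\Delta\ge2$ and $n\ge4m$.
\begin{enumerate}
\item Every $[n,k]_{q^m/q}$ code has $d_s\le s\mu-\lfloor s^2/4\rfloor\Delta/n+4$ for $2\le s\le n/(2m)$.
\item Some $[n,k]_{q^m/q}$ code has $d_s>s\mu-2s^2\Delta/n-1$ for all $1\le s\le n/(2m)$.
\end{enumerate}
\end{theorem}

\begin{proof}
Since $mk/n=m-\mu>1$, all these indices are at most $k$.

(a) Put $s_1=\lfloor s/2\rfloor$ and $s_2=s-s_1$. By Proposition \ref{prop:linear}, a generator matrix has type $(s_1,w)$ with $w=\lfloor s_1\mu\rfloor+2$. Here $s_1\mu<w<n$. Let the residual matrix have size $k'\times n'$. Then
\[
\mu-\frac{m(n'-k')}{n'}=\frac{(m-\mu)w-ms_1}{n-w}\ge\frac{s_1\Delta}{n}.
\]
Put $\nu=\mu-s_1\Delta/n$. From $ms_1\le n/4$ and $\Delta<m\mu$ we get $\nu>0$, and so
\[
\Delta(\nu)=\Delta-(\mu-\nu)(m-\mu-\nu)\ge\Delta-\frac{ms_1\Delta}{n}\ge\frac34\Delta\ge1 .
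\]
By Proposition \ref{prop:linear}, the residual matrix has type $(s_2,s_2\nu+2)$. Hence $d_s\le s\mu-s_1s_2\Delta/n+4$.

(b) Expanding gives
\[
E(s,s\mu-y)=s^2\Delta-y(n+ms-2s\mu)-y^2 ,
\]
and $n+ms-2s\mu\ge n-ms\ge n/2$. So $E(s,s\mu-y)\le-n/2$ whenever $y\ge2s^2\Delta/n+1$. Apply Lemma \ref{lem:moment} with $d=\lfloor s\mu-2s^2\Delta/n-1\rfloor$ for each $s$; if $d<s$ there is nothing to prove. The total probability is less than $(2n/m)2^{-n/2}<1$. For $H$ avoiding these events, take any $k$-dimensional subspace of $\ker H$.
\end{proof}

Thus, in this range, the linear bound can be met up to a bounded error precisely when $s^2\Delta/n$ is bounded.

\subsection{The whole hierarchy}

Now fix $m$ and the rate $k/n$, with $\Delta>0$, and let $n$ grow. Put
\[
\Phi(s,y)=m\Big(1-\frac{k-s}{n-y}\Big),
\]
which is the value of $m(n'-k')/n'$ for the residual matrix of a type $(s,y)$. Define $\beta$ by
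\[
\beta'(s)=\Phi(s,\beta(s)),\qquad\beta(0)=0 .
\]

We record its properties. Let $\lambda<\Lambda$ be the roots of $\Delta(x)$. They are the fixed points of the increasing map $z\mapsto m(1-1/z)$, which sends $n/k$ to $\mu$. Hence $\lambda<n/k<\Lambda$. The lines $y=n-\lambda(k-s)$ and $y=n-\Lambda(k-s)$ solve the differential equation. So $\beta$ exists on $[0,k)$, the ratio $z=(n-\beta)/(k-s)$ stays in $(\lambda,\Lambda)$, and $\beta$ extends continuously by $\beta(k)=n$. It follows that $\beta'=m(1-1/z)$ lies in $(\lambda,\Lambda)$, that is, $\Delta(\beta')>0$. Moreover $(k-s)z'=z-\beta'=-\Delta(z)/z<0$, so $\beta$ is concave. Finally, $\beta(s)/n$ depends only on $s/k$.

\begin{theorem}\label{thm:upper}
Fix $m$ and $k/n$ with $\Delta>0$. Every $[n,k]_{q^m/q}$ code satisfies $d_s\le\beta(s)+o(n)$, uniformly in $q$ and in $1\le s\le k$.
\end{theorem}

\begin{proof}
Fix $\varepsilon>0$. On $[0,(1-\varepsilon)k]$ we have $\Delta(\beta')\ge\eta$ for some $\eta>0$ independent of $n$. Let $c$ be the constant of Proposition \ref{prop:linear}, and put $g=\lceil\sqrt n\rceil$. Define $y_0=0$ and $y_{i+1}=y_i+\lceil g\beta'(ig)+c\rceil$ as long as $(i+1)g\le(1-\varepsilon)k$. By concavity,
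\[
\beta(ig)\le y_i\le\beta(ig)+gm+(c+1)i .
\]

We claim that a generator matrix has type $(ig,y_i)$. Assume this for $i$. If $y_i\ge n$, the claim for $i+1$ is trivial. Otherwise $\Phi(ig,y_i)\le\Phi(ig,\beta(ig))=\beta'(ig)$. So Proposition \ref{prop:linear} applies to the residual matrix with $\nu=\beta'(ig)$, and gives the claim for $i+1$.

Since the weights increase, $d_s\le\beta(s)+O_\varepsilon(\sqrt n)$ for $s\le(1-2\varepsilon)k$. For larger $s$ we have $d_s\le n\le\beta(s)+2\varepsilon mk$. As $\varepsilon$ is arbitrary, the theorem follows.
\end{proof}

\subsection{Minimal codes}

For $s=2$ the rounding can be followed exactly, with no condition on $\Delta$.

\begin{theorem}\label{thm:minimal}
If a minimal $[n,k]_{q^m/q}$ code with $k\ge2$ exists, then
\[
a(n-a)\ge m(k-1)\qquad\text{for every integer $a$ with }\mu<a\le m .
\]
\end{theorem}

\begin{proof}
Any $G\in L^{k\times n}$ has type $(1,a)$ if $0\le a\le m$ and $mk>(m-a)n$. Indeed, take an $a$-dimensional $\fq$-subspace $B\le L$. The map $L^k\to(L/B)^n$ induced by $G$ has a nonzero kernel, and a word in $B^n$ has support of dimension at most $a$.

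By Theorem \ref{thm:BMN} we have $n\ge d_2>m\ge a$. Since $a>\mu$, a generator matrix has type $(1,a)$. Its residual matrix has size $(k-1)\times(n-a)$. If $m(k-1)>a(n-a)$, the residual matrix has type $(1,m-a)$. Then $d_2\le m$, a contradiction.
\end{proof}

The case $a=m$ is the bound $n\ge m+k-1$ of \cite{ABNR}. Let $c_q(k,m)$ be the least length of a minimal code of dimension $k$. Equivalently, it is the least dimension of a linear cutting blocking set in $L^k$. For $m\ge3$ it is known that
\[
\max\{m+k-1,\,2k\}\le c_q(k,m)\le2k+m-3;
\]
see \cite{ABNR,Gia,XKH}.

\begin{cor}\label{cor:minimal}
Let $m\ge3$ and $2\le k\le m^2/8$. Then $c_q(k,m)>2k$, and
\[
c_q(k,m)>2k+\frac{m^2/4-2k-m}{m+1}.
\]
In particular, $2k+(m-9)/8<c_q(k,m)\le2k+m-3$ for $k\le m^2/16$.
\end{cor}

\begin{proof}
Let $n=c_q(k,m)$. If $n\le2k$, then $\mu\le m/2$, and $a=\lfloor m/2\rfloor+1$ gives $(2a-m)k\ge a^2-m$. This says that $k\ge m^2/8+1/2$ for even $m$, and that $k\ge(m-1)^2/4$ for odd $m$. Both contradict $2\le k\le m^2/8$.

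So $n>2k$ and $\mu>m/2$. Take $a=\lfloor\mu\rfloor+1$. Then
\[
m(k-1)\le an-a^2<m(n-k)+n-m^2/4,
\]
which rearranges to the stated inequality.
\end{proof}

\section{MRD codes with large generalized rank weights}\label{sec:MRD}

Let $\Delta>0$. As a polynomial in $d$, the exponent $E(s,d)$ has leading coefficient $-1$ and discriminant
\begin{equation}\label{eq:disc}
\rho(s)^2=\big(n+(m-2\mu)s\big)^2+4\Delta s^2,\qquad\rho(s)>0 .
\end{equation}
Its smaller root is the \textbf{Gilbert--Varshamov curve}
\[
\gamma(s)=\tfrac12\big(n+ms-\rho(s)\big).
\]
Since $E(s,n)=ms(k-s)\ge0$, we have $\gamma(s)\le n$ for $s\le k$. The next theorem shows that, relative to this curve, the MRD property costs at most a constant.

\begin{theorem}\label{thm:MRD}
Let $m\ge5$ and $3\le d\le m-1$. There is a constant $c=c(q,m)$ such that, for every sufficiently large $n$ with $m\mid n(d-1)$, some $[n,k]_{q^m/q}$ MRD code with $d_1=d$ has
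\[
d_s\ge\gamma(s)-c\qquad\text{for all }1\le s\le k .
\]
\end{theorem}

\begin{proof}
Here $\mu=d-1$ and $\Delta\ge m-4>0$. Choose $H\in L^{(n-k)\times n}$ uniformly. For a $(d-1)$-dimensional $\fq$-subspace $B\le L$, the matrix $H$ defines an $\fq$-linear map $B^n\to L^{n-k}$ between spaces of dimension $(d-1)n$. The kernel of $H$ is an $[n,k]_{q^m/q}$ MRD code if and only if all these maps are bijective. The product $\Theta$ of their determinants is a polynomial in the $\fq$-coordinates of $H$. Its degree is at most $Kn$, where $K=(d-1)\binom m{d-1}_q$.

By Theorem \ref{thm:GN}, $\Theta$ is not the zero function. Reduce all its exponents below $q$, and pick a monomial of largest degree. This monomial involves at most $Kn$ variables. For any values of the other variables, a nonzero reduced polynomial remains, and it is nonzero at some point. Hence $\ker H$ is MRD with probability at least $q^{-Kn}$.

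The form \eqref{eq:disc} is positive definite in $(n,s)$, so $\rho(s)\ge c_1n$ for some $c_1=c_1(m)>0$. Put $c=(K+3)/c_1$. For $y\le\gamma(s)-c$ we have $E(s,y)\le-c\rho(s)\le-(K+3)n$. By Lemma \ref{lem:moment}, the probability that $d_s\le\gamma(s)-c$ for some $s\le k$ is less than $4kq^{-(K+3)n}<q^{-Kn}$. So some MRD code avoids all these events. Finally, take the largest $c$ over the finitely many values of $d$.
\end{proof}

\begin{remark}
For fixed $m$ and rate,
\[
\gamma(s)=s\mu-\frac{s^2\Delta}{n}+O\Big(\frac{s^3}{n^2}\Big),\qquad
\beta(s)=s\mu-\frac{s^2\Delta}{2n}+O\Big(\frac{s^3}{n^2}\Big).
\]
A direct sum of MRD codes of bounded length and rate $k/n$ has $d_s\le sn/k+O(1)$. By \eqref{eq:disc}, $\gamma$ is strictly concave, with $\gamma(0)=0$ and $\gamma(k)=n$. So Theorem \ref{thm:MRD} improves on such sums by a positive multiple of $n$ whenever $s/k$ stays away from $0$ and $1$. Table \ref{tab} gives an example.
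\end{remark}

\begin{table}[ht]
\centering
\begin{tabular}{c|c|c|c|c|c}
$s/k$ & sums of Gabidulin codes & $\gamma$ (MRD codes) & $\beta$ (upper bound) & $s\mu$ & bound \eqref{eq:MP}\\ \hline
$0.10$ & $0.100$ & $0.180$ & $0.189$ & $0.200$ & $0.400$\\
$0.20$ & $0.200$ & $0.326$ & $0.355$ & $0.400$ & $0.600$\\
$0.25$ & $0.250$ & $0.388$ & $0.427$ & $0.500$ & $0.625$
\end{tabular}
\caption{Limiting values of $d_s/n$, rounded, for $m=8$ and $k=n/2$.}\label{tab}
\end{table}

\section{$q$-Systems of low degree}\label{sec:low}

In this section $2\le t\le k-2$ and $\kappa=t(k-t)$.

\begin{defin}
An $[tm,k]_{q^m/q}$ system $U$ has \textbf{degree at most $e$} if $U=f(L^t)$, where $f=(f_1,\dots,f_k)$ and each $f_i$ is an $L$-linear combination of the monomials $X_b^{q^a}$ with $1\le b\le t$ and $0\le a\le e$.
\end{defin}

\begin{theorem}\label{thm:low}
Let $e\ge1$ and $m\ge3ek^3$. Every $[tm,k]_{q^m/q}$ system of degree at most $e$ has
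\[
d_t\le tm-t(k-t)+1 .
\]
Equivalently, it is not $(k-t,\kappa-2)_q$-evasive.
\end{theorem}

We first give the matching construction. For the bound, we show that a generic section of codimension $t$ contains $\kappa$ independent vectors over the algebraic closure. A Galois argument then gives a section in which $\kappa-1$ of them are rational.

\subsection{A matching construction}

The following system is a variant of those in \cite{DL,GWX}. The intersection bound in \cite{GWX} comes from B\'ezout's theorem, and we need a slightly finer count.

\begin{prop}\label{prop:constr}
Let $m\ge k$, let $\alpha_1,\dots,\alpha_k\in L$ be distinct, and put
\[
f_i=(X_1+\alpha_iX_2+\dots+\alpha_i^{t-1}X_t)^{q^{i-1}} .
\]
Then $f(L^t)$ is an $[tm,k]_{q^m/q}$ system of degree at most $k-1$, with $d_t\ge tm-\kappa$.
\end{prop}

\begin{proof}
Let $W$ be the $tm$-dimensional $L$-space of $q$-polynomials in $t$ variables of $q$-degree less than $m$. It is identified with the space of all $\fq$-linear maps $L^t\to L$. The $f_i$ are independent elements of $W$, and any $t$ of the underlying linear forms are independent. So $f$ is injective and its image spans $L^k$.

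Let $P$ be a $t$-dimensional subspace of $\langle f_1,\dots,f_k\rangle_L$, with common kernel $K\le L^t$. The elements of $W$ vanishing on $K$ form a space of dimension $tm-\dim_{\fq}K$. Write $\sigma$ for the $q$-th power map. The space $P$ has a basis with distinct degrees. Up to scalars and powers of $\sigma$, the leading parts of this basis are $t$ independent linear forms. Comparing terms of top degree therefore shows that the sum $\sum_{i\in\mathbb Z}\sigma^iP$ is direct.

For $0\le i\le m-k$ we have $\sigma^iP\subseteq W$. For $1\le i<t$, the elements of $P$ not involving $f_1,\dots,f_i$ form a space of dimension at least $t-i$, which $\sigma^{-i}$ maps into $W$. Likewise $\sigma^{m-k+i}$ maps into $W$ the elements not involving the last $i$ polynomials. All these images vanish on $K$. Hence
\[
tm-\dim_{\fq}K\ge t(m-k+1)+t(t-1)=tm-\kappa,
\]
and \eqref{eq:system} gives the result.
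\end{proof}

\subsection{The associated algebraic group}

Let $U=f(L^t)$ be as in Theorem \ref{thm:low}. For the rest of this section we suppose, for a contradiction, that
\begin{equation}\label{eq:contra}
\dim_{\fq}(U\cap W)<\kappa-1\quad\text{for every $L$-subspace $W\le L^k$ of codimension $t$.}
\end{equation}
Note that $\kappa-1\le m-et^2$.

Let $\Omega$ be the algebraic closure of $L$, and let $\cG=f(\Omega^t)$. This is a closed connected subgroup of $\Omega^k$, defined over $L$, which spans $\Omega^k$. A connected unipotent group over a finite field is isomorphic to an affine space as a variety, so $|\cG(L)|=Q^{\dim\cG}$. Since $U\subseteq\cG(L)$ and $\dim\cG\le t$, we get $\dim\cG=t$ and $\cG(L)=U$. In particular, $f$ has finite kernel on $\Omega^t$.

Let $\cL$ be the space of linear forms on $\Omega^k$, viewed as functions on $\cG$. Let $\Gr$ be the Grassmannian of its $t$-dimensional subspaces, which has dimension $\kappa$. For $P\in\Gr$, let $K_P\le\cG$ be the common kernel of $P$. Finally, put
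\[
F=\{\lambda\in\Omega:\lambda\cG\subseteq\cG\}.
\]
We will use that the dimension of the fibres of a closed family of subgroups is upper semicontinuous. This follows from the semicontinuity of local fibre dimension along the zero section.

\begin{lemma}\label{lem:group}
The following hold.
\begin{enumerate}
\item $\cG$ contains no one-dimensional $\Omega$-subspace.
\item $F$ is a finite field containing $\fq$, of order $q_1\le q^{et}$. The group $K_P$ is finite for $P$ in a dense open subset of $\Gr$.
\item For $u$ in a dense open subset of $\cG$, we have $\Omega u\cap\cG=Fu$.
\item If $g_0,\dots,g_{t-1}\in\cL$ and $\sum_ag_a^{q_1^a}$ vanishes on $\cG$, then all $g_a$ are zero.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The largest $\Omega$-subspace of $\cG$ is Galois invariant, hence defined over $L$. If it were nonzero, $U$ would contain a one-dimensional $L$-subspace, against \eqref{eq:contra}.

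(b) The set $F$ is a closed subring of $\Omega$ containing $\fq$, and it is proper by (a). So it is a finite field. Fix a nonzero $u\in\cG$. By (a), no closed connected subgroup of $\cG$ of positive dimension lies in $\Omega u$. We can therefore choose forms $p_1,\dots,p_t$ vanishing at $u$, each of which lowers the dimension of the common kernel in $\cG$. For their span $P$, the group $K_P$ is finite and contains $Fu$. By B\'ezout's theorem, the equations $p_a(f(x))=0$ have at most $q^{et}$ solutions. So $q_1\le q^{et}$. The last assertion follows by semicontinuity.

(c) Otherwise the set of pairs $(\lambda,u)$ with $\lambda\notin F$ and $u,\lambda u\in\cG$ dominates $\cG$, and so has dimension at least $t$. Its fibre over $\lambda$ is a proper closed subgroup of $\cG$. Hence infinitely many fibres have dimension $t-1$. By semicontinuity, any two of the groups $\lambda\cG$, $\lambda\in\Omega^*$, meet in dimension at least $t-1$.

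Fix one such group $\cG'\ne\cG$. The identity component $N$ of $\cG\cap\cG'$ has dimension $t-1\ge1$, and $S=\cG+\cG'$ has dimension $t+1<k$. Let $\lambda\cG$ be different from $\cG$ and $\cG'$. The identity components of $\lambda\cG\cap\cG$ and $\lambda\cG\cap\cG'$ have dimension $t-1$. If they coincide, they equal $N$. If they differ, their sum is $\lambda\cG$, so $\lambda\cG\subseteq S$. Thus $\Omega^*$ is the union of the closed sets
\[
\{\lambda:\lambda^{-1}N\subseteq\cG\}\qquad\text{and}\qquad\{\lambda:\lambda\cG\subseteq S\},
\]
and so it equals one of them. The first case contradicts (a). In the second case $S$ contains the span $\Omega^k$ of $\cG$, which is impossible.

(d) A nontrivial relation gives a linear dependence among the polynomials $f_i^{q_1^a}$, which have coefficients in $L$. So we may take the $g_a$ to be defined over $L$. Choose independent forms $p_1,\dots,p_t$ over $L$ whose span contains all $g_a$. The image of $U$ under $(p_1,\dots,p_t)$ lies in the zero set of a nonzero polynomial of degree at most $q_1^{t-1}$. It therefore has at most $q_1^{t-1}Q^{t-1}$ elements. So the kernel in $U$ has at least $Q/q_1^{t-1}\ge q^{m-et^2}$ elements, against \eqref{eq:contra}.
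\end{proof}

\begin{lemma}\label{lem:dim}
For $P$ in a dense open subset of $\Gr$, the group $K_P$ is a finite $F$-vector space with $\dim_FK_P\ge\kappa$.
\end{lemma}

\begin{proof}
Let $\tau$ be the $q_1$-th power map on functions $\cG\to\Omega$. It is a semilinear bijection. Put
\[
V_N=\sum_{0\le i<N}\tau^i\cL,\qquad
\cL^-=\cL\cap\sum_{i<0}\tau^i\cL,\qquad
\cL^+=\cL\cap\sum_{i>0}\tau^i\cL .
\]
If $K_P$ is finite, a basis $p_1,\dots,p_t$ of $P$ defines an isogeny $\pi:\cG\to\Omega^t$. So the functions $\tau^ip_a$ are independent, and $\dim V_N\ge tN$. We have $V_{N+1}=V_N+\tau^N\cL=\cL+\tau V_N$. Hence, for large $N$, the difference $\dim V_{N+1}-\dim V_N$ equals the codimension of $\cL^-$ in $\cL$, and also that of $\cL^+$. Both codimensions are therefore at least $t$. So, for $P$ in a dense open set, $K_P$ is finite and $P\cap\cL^-=P\cap\cL^+=0$. Fix such a $P$.

Let $g\in V_t$ be nonzero and vanish on $K_P$. Then $g$ is a regular function constant on the fibres of the finite map $\pi$. So it is integral over $\Omega[p_1,\dots,p_t]$ and purely inseparable over the fraction field of this ring. Hence $\tau^Rg$ is a polynomial in $p_1,\dots,p_t$ for large $R$. This polynomial is $F$-linear, because $g$ and $\pi$ are. Therefore
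\[
g=\sum_{i=i_0}^{i_1}\tau^ip^{(i)},\qquad p^{(i)}\in P,\quad p^{(i_0)}\ne0,\quad p^{(i_1)}\ne0,
\]
for some integers $i_0\le i_1$. If $i_1\ge t$, then $p^{(i_1)}\in\cL^-$. If $i_0<0$, then $p^{(i_0)}\in\cL^+$. Both are excluded, so $g\in\sum_{0\le i<t}\tau^iP$.

Thus the restriction map $V_t\to\mathrm{Hom}_F(K_P,\Omega)$ has kernel of dimension at most $t^2$. By Lemma \ref{lem:group}(d), $\dim V_t=tk$. Hence $\dim_FK_P\ge tk-t^2$.
\end{proof}

\subsection{The Galois group of a generic section}

For $j\ge1$ put
\[
I_j=\{(P,u_1,\dots,u_j)\in\Gr\times\cG^j\ :\ u_1,\dots,u_j\in K_P\}.
\]
Let $\mathbb E$ be the function field of $\Gr$ over $\Omega$, and let $K\le\cG(\overline{\mathbb E})$ be the kernel of the generic $P$. By Lemma \ref{lem:dim}, $K$ is a finite $F$-space of dimension at least $\kappa\ge4$. The group $\mathrm{Aut}(\overline{\mathbb E}/\mathbb E)$ acts $F$-linearly on $K$; let $\Gamma\le\mathrm{GL}(K)$ be its image. The orbits of $\Gamma$ on $K^j$ correspond to the irreducible components of $I_j$ that dominate $\Gr$. These components have dimension $\kappa$.

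\begin{lemma}\label{lem:trans}
The group $\Gamma$ is transitive on the $F$-independent $(\kappa-1)$-tuples of $K$.
\end{lemma}

\begin{proof}
The part of $I_1$ with $u_1\ne0$ is a Grassmann bundle over $\cG\setminus\{0\}$, so it is irreducible. Hence every nonzero $u\in K$ is a generic point of $\cG$. By Lemma \ref{lem:group}(c), two $F$-independent elements of $K$ are independent over $\overline{\mathbb E}$.

The part of $I_2$ where $u_1,u_2$ are linearly independent is a bundle over an open subset of $\cG^2$. Its fibre is the Grassmannian of $t$-subspaces of a $(k-2)$-space, so it too is irreducible. Hence $\Gamma$ is transitive on the $F$-independent pairs of $K$, and Theorem \ref{thm:CK} applies.

If $\Gamma\supseteq\mathrm{SL}(K)$, we are done, since $\kappa-1<\dim_FK$. Otherwise $K=\mathbb F_2^4$, $\kappa=4$ and $\Gamma=A_7$. The $105$ involutions of $A_7$ are conjugate, and the $105$ transvections generate $\mathrm{GL}(4,\mathbb F_2)$. So $A_7$ contains no transvection, and it acts freely on the independent triples. There are $15\cdot14\cdot12=|A_7|$ of them, so the action is transitive.
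\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:low}]
Put $j=\kappa-1$. By Lemma \ref{lem:trans}, exactly one component of $I_j$ dominates $\Gr$ and has $F$-independent $u_1,\dots,u_j$ at its generic point. The $Q$-Frobenius map preserves $I_j$ and $F$, so this component is defined over $L$. Let $Z$ be its part over the affine chart where $P$ is the row space of $(\mathrm{Id}_t\mid z)$, with $z\in\Omega^{t\times(k-t)}$.

The variety $Z$ is the closure of the projection of a component of the affine variety
\[
u_l=f(x_l),\qquad(\mathrm{Id}_t\mid z)\,u_l=0\qquad(1\le l\le j).
\]
These are $kj$ equations of degree at most $q^e$ and $tj$ equations of degree $2$. Put $T=q^{ek^3/2}\ge2^{32}$, so that $Q\ge T^6$. Linear projection does not increase the degree. Since $j<k^2/4$, B\'ezout's inequality gives
\[
\deg Z\le q^{ekj}2^{tj}\le T .
\]
Theorem \ref{thm:CM} applies, and yields
\[
|Z(L)|\ge Q^\kappa\big(1-T^{-1}-5T^{-5/3}\big)>Q^\kappa/2 .
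\]

For each nonzero $c\in\fq^j$, the points of $Z$ with $\sum_lc_lu_l=0$ lie in a proper hyperplane section of $Z$. Such a section has at most $TQ^{\kappa-1}$ points over $L$. As $q^j\le T$, at most $T^2Q^{\kappa-1}<Q^\kappa/2$ points are excluded in total.

So there is a point $(P,u_1,\dots,u_j)\in Z(L)$ with $u_1,\dots,u_j$ independent over $\fq$. These vectors lie in $\cG(L)=U$, and in the $L$-subspace of codimension $t$ defined by $P$. This contradicts \eqref{eq:contra}, and \eqref{eq:system} gives the theorem.
\end{proof}

Together with Proposition \ref{prop:constr}, this determines the optimum to within one.

\begin{cor}
Let $2\le t\le k-2$ and $k-1\le e\le m/(3k^3)$. For every $q$, the largest $d_t$ of an $[tm,k]_{q^m/q}$ system of degree at most $e$ is either $tm-t(k-t)$ or $tm-t(k-t)+1$. In particular, for length $2m$ the largest $d_2$ is $2m-2k+4$ or $2m-2k+5$.
\end{cor}

\section{Conclusion and open problems}\label{sec:concl}

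When $\Delta>0$, the generalized rank weights of a long code cannot follow the linear bound at all indices. Theorem \ref{thm:main} gives the size of the loss up to absolute constants. Theorem \ref{thm:MRD} gives MRD codes that come within a factor of two of the quadratic term in Theorem \ref{thm:upper}. These results address the first two problems of \cite{BMN}, and Corollary \ref{cor:minimal} limits what is possible in the third. Three gaps remain.

\medskip
\noindent\textbf{Open Problem 1.} Determine the optimal limiting hierarchy for fixed $q$, $m$ and rate. It lies between $\gamma$ and $\beta$. Is it equal to $\gamma$?

\medskip
\noindent\textbf{Open Problem 2.} Does Theorem \ref{thm:low} hold for all $[tm,k]_{q^m/q}$ systems with $m$ large, without a restriction on the degree?

\medskip
\noindent\textbf{Open Problem 3.} Suppose that $k/m\to\infty$ and $k/m^2\to0$. By Corollary \ref{cor:minimal}, the ratio $(c_q(k,m)-2k)/m$ lies between $1/4-o(1)$ and $1$. Does it converge, and to which value?

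\end{document}
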